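\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PL}{\mathbf P_{\mathcal L}}
\newcommand{\EL}{\mathbf E_{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\oq}{\overline q}
\newcommand{\uq}{\underline q}

\begin{document}
\title{\bf The critical barrier of a branching random walk in a time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We consider a branching random walk in an i.i.d.\ environment indexed by time, killed above $\chi_n+\psi(n)$, where $\chi_n$ is the environment-dependent first order of the minimal displacement. For $\psi(n)=an^{1/3}$, Lv and Hong found a constant $a_c$ with extinction for $a<a_c$ and survival for $a>a_c$. We prove survival at $a=a_c$. More generally, we give a necessary and sufficient integral test for survival, valid for every nondecreasing $\psi$ such that $\psi(n)/n^{1/3}$ has a limit. The threshold is
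\[
a_cn^{1/3}\Big(1-\frac1{(\log n)^2}-\frac1{(\log n\,\log\log n)^2}-\cdots\Big),
\]
and every coefficient in this expansion is sharp. A third moment assumption suffices, and the exponent three is optimal. We also show that survival at $a_c$ can fail under second moment assumptions alone, even in a constant environment.

\section{Introduction}
\subsection{Description of the model}

A branching random walk in a time-inhomogeneous random environment (BRWre) is a branching random walk whose reproduction law is drawn afresh in each generation. Let $\cL=(\cL_n)_{n\ge1}$ be an i.i.d.\ sequence of random laws of finite point processes on $\mathbb R$. Given $\cL$, we start with one particle at $0$. Each particle $u$ of generation $|u|=n-1$ is replaced, independently of the others, by $N(u)$ children. Their displacements $\zeta_1(u),\dots,\zeta_{N(u)}(u)$ from $u$ have joint law $\cL_n$.

We write $\mathbf T$ for the genealogical tree, $V(u)$ for the position of $u$, and $u_i$ for the ancestor of $u$ in generation $i$. The quenched law (given $\cL$) is $\PL$ and the annealed law is $\bP$, with expectations $\EL$ and $\bE$. A constant environment gives the usual branching random walk (BRW).

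\subsection{The barrier problem of BRW}

Suppose that every particle born above a given curve is removed together with its descendants. Biggins et al.\ \cite{BLSW} showed that the critical slope of a linear barrier is the speed $r$ of the minimal displacement. For the barrier $rn+an^{1/3}$, Jaffuel \cite{J} found a constant $a_0$ with extinction for $a<a_0$ and survival for $a>a_0$. Rates of extinction and asymptotics of the survival probability are given in \cite{AJ,GHS}. Mallein \cite{M} found the optimal integrability condition for the related consistent maximal displacement.

These results do not decide the case $a=a_0$. Their main tool at this scale is Mogul'ski\u{\i}'s estimate \cite{Mog}, which leaves an unspecified error $o(n^{1/3})$ in the exponent. For branching Brownian motion, where the problem goes back to Kesten \cite{K}, explicit formulas are available. There Roberts \cite{R} proved survival at the critical constant, even after the barrier is tightened by a term of order $t^{1/3}/\log^2t$.

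\subsection{The barrier problem of BRWre}

Mallein and Mi\l o\'s \cite{MM} showed that the minimal displacement of a BRWre follows a random walk $\chi_n$ determined by $\cL$, up to a logarithmic term. Lv and Hong \cite{LH} studied the barrier $\chi_n+an^{1/3}$, using the small deviation results of \cite{Lv,LHsd}. They proved extinction for $a<a_c$ and survival for $a>a_c$, assuming moments of order greater than six for the environment. The later papers \cite{Lv2,LH2} treat the $L^p$ rate of extinction and the barrier $\chi_n+\varepsilon n$ as $\varepsilon\downarrow0$.

Here we settle the case $a=a_c$, describe the whole critical window, and reduce the moment assumption to the optimal order. To our knowledge the results on the critical window are new for BRW as well.

\subsection{Structure of this paper}

Section 2 states the assumptions and results, and Section 3 recalls the many-to-one formula. Section 4 contains the main technical step, a quenched small deviation estimate with an error rate. The propositions and the example of Section 2 are proved in Section 5, and the theorems in Section 6. The letters $c,C$ denote positive constants that may change from line to line.

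\section{Basic assumptions and main results}
\subsection{Notation and assumptions}

Fix $\vartheta>0$ such that
\[
\kappa_n(\vartheta):=\log\EL\sum_{i\le N(u)}e^{-\vartheta\zeta_i(u)},\qquad |u|=n-1,
\]
is a.s.\ finite. Put $K_n=\sum_{i\le n}\kappa_i(\vartheta)$, $\chi_n=-K_n/\vartheta$ and $U(u)=\vartheta V(u)+K_{|u|}$. For a child $v$ of $u$ let
\[
X(v)=U(v)-U(u),\qquad \xi(v)=\log^+\sum_{v'\text{ child of }u}e^{-X(v')}.
\]
As in \cite{M}, $\xi$ measures the size of a litter. Under $\PL$, let $(X_n,\xi_n)_{n\ge1}$ be independent pairs with
\begin{equation}\label{spine}
\EL H(X_n,\xi_n)=\EL\sum_{v\text{ child of }u}e^{-X(v)}H(X(v),\xi(v)),\qquad |u|=n-1,
\end{equation}
for all measurable $H\ge0$. The \emph{associated walk} is $T_n=X_1+\dots+X_n$. Set
\[
Z_n=|X_n|+\xi_n,\quad \mu_n=\EL X_n,\quad \nu_n=(\EL Z_n^2)^{1/2},\quad
\sigma_A^2=\bE\mu_1^2,\quad \sigma_Q^2=\bE(X_1-\mu_1)^2 .
\]

\noindent\textbf{Condition A.} $\bE X_1^2<\infty$, $\bE X_1=0$ and $\sigma_Q>0$.

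\noindent\textbf{Condition B.} $\bE\nu_1^3<\infty$.

\noindent\textbf{Condition C.} $\bE Z_1^{2+\epsilon}<\infty$ for some $\epsilon>0$.

\noindent\textbf{Condition C$_p$.} $\bE[Z_1^2\log^p(e+Z_1)]<\infty$.

\medskip
Condition C implies C$_p$ for every $p$. The barrier is $\chi_n+\psi(n)$, where $\psi:[1,\infty)\to(0,\infty)$ is deterministic. With $f=\vartheta\psi$, a particle $u$ is a \emph{survivor} if $U(u_i)\le f(i)$ for $1\le i\le|u|$. Let $Y_n$ be the number of survivors in generation $n$, and put
\[
\mathcal S=\{Y_n>0\text{ for all }n\},\qquad \mathcal N=\{\cL:\ \PL(Y_n>0)>0\text{ for all }n\}.
\]
By K\"onig's lemma, $\mathcal S$ is the event that there is an infinite line of survivors. Outside $\mathcal N$ the barrier kills everything with certainty in finite time. We say that the system \emph{survives} if $\PL(\mathcal S)>0$ a.s.\ on $\mathcal N$, and that it \emph{dies out} if $\PL(\mathcal S)=0$ a.s.

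\subsubsection{Some explanations of the conditions}

\begin{prop}\label{p:cond}
If $\bE Z_1^3<\infty$, then Conditions B and C hold. Conditions 1--3 of \cite{LH} imply Conditions A, B and C.
\end{prop}

The next statement replaces Condition 4 of \cite{LH}. Let $\iota_n$ be the essential infimum of $X_n$ under $\PL$. That condition implies $\iota_1<0$ a.s.

\begin{prop}\label{p:start}
Assume Condition A.

{\rm(i)} $\bP(\mathcal N)>0$. If $\iota_1\le0$ a.s., then $\bP(\mathcal N)=1$, and the converse holds when $\psi(n)=o(n)$.

{\rm(ii)} A.s.\ on $\mathcal N$, for all large $n$, with positive $\PL$-probability some survivor $u$ of generation $n$ has $U(u)\le0$.
\end{prop}

\subsubsection{Examples at the edge of the conditions}

\begin{ex}\label{ex}
For an integer $j\ge1$ let $\mathfrak m_j$ be the following law. With probability $2^{-j}$ there are $2^{j+1}$ children, with independent standard normal displacements, and otherwise there are none. Take $\vartheta=\sqrt{2\log2}$, and let $H$ be a positive integer random variable.

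(a) Let $\bP(H>x)\asymp x^{-3}$ and $\cL_n=\mathfrak m_{H_n}$, where the $H_n$ are i.i.d.\ copies of $H$. Then Conditions A and C hold, and $\bE Z_1^p+\bE\nu_1^p<\infty$ for all $p\in(0,3)$.

(b) Let $\bP(H>x)\asymp(x\log x)^{-2}\log\log x$, and take the constant environment $\sum_j\bP(H=j)\mathfrak m_j$. Then Conditions A and B hold, and C$_p$ holds for all $p<1$.

In both cases $\bP(\mathcal N)=1$.
\end{ex}

\subsection{Main results}

Let $B,W$ be independent standard Brownian motions, let $\Gamma=\sigma_QB+\sigma_AW$, and write $\bP^W$ for the law given $W$. By \cite[Theorem 2.1]{Lv} there is a constant $\gamma_\sigma\in(0,\infty)$ such that for every $r>0$,
\begin{equation}\label{gamma}
\lim_{t\to\infty}-\frac1t\log\bP^W\Big(\sup_{s\le t}|\Gamma_s|\le r\Big)=\frac{\gamma_\sigma}{(2r)^2}\qquad\text{a.s.}
\end{equation}
If $\sigma_A=0$, then $\gamma_\sigma=\pi^2\sigma_Q^2/2$. The critical constant of \cite{LH} is $a_c=3\sqrt[3]{6\gamma_\sigma}/(2\vartheta)$. We write $a_*=\vartheta a_c$, so that $\gamma_\sigma=4a_*^3/81$.

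\begin{thm}[first order]\label{t:first}
Assume Condition A. If $\limsup_{t\to\infty}\psi(t)/t^{1/3}<a_c$, the system dies out. If Condition B also holds and $\liminf_{t\to\infty}\psi(t)/t^{1/3}>a_c$, it survives.
\end{thm}

Let $L_j(t)=\log t\cdot\log\log t\cdots$ be the product of the first $j$ iterated logarithms.

\begin{thm}[critical barrier]\label{t:crit}
There is $p_0=p_0(\sigma_A,\sigma_Q)<\infty$ such that the following holds under Conditions A, B and C$_{p_0}$. Let $k\ge1$ and $b\in\mathbb R$, and suppose that for large $t$
\begin{equation}\label{scale}
\psi(t)=a_ct^{1/3}\Big(1-\sum_{j=1}^{k-1}\frac1{L_j(t)^2}-\frac b{L_k(t)^2}\Big).
\end{equation}
Then the system survives if $b\le1$ and dies out if $b>1$. In particular, for $\psi(t)=at^{1/3}$ it survives if and only if $a\ge a_c$.
\end{thm}

\begin{thm}[integral test]\label{t:test}
Assume Conditions A, B and C. Let $\psi$ be nondecreasing, and suppose that $\psi(t)/t^{1/3}$ has a limit in $[0,\infty]$. If some measurable $w:[1,\infty)\to(0,\infty)$ satisfies
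\begin{equation}\label{test}
\sup_{t\ge1}\Big\{w(t)+\gamma_\sigma\int_1^t\frac{ds}{w(s)^2}-\vartheta\psi(t)\Big\}<\infty,
\end{equation}
then the system survives. Otherwise it dies out.
\end{thm}

\begin{thm}[sharpness of the conditions]\label{t:sharp}
In Example \ref{ex}(a) the system dies out for $\psi(t)=at^{1/3}$, for every $a>0$. In Example \ref{ex}(b) it dies out for $\psi(t)=a_ct^{1/3}$.
\end{thm}

\begin{remark}
Under Conditions 1--4 of \cite{LH}, Theorems \ref{t:first}--\ref{t:test} all apply and $\bP(\mathcal N)=1$. So the critical case of \cite[Theorem 2.5]{LH} is settled with no additional hypothesis. Example \ref{ex}(a) shows that the exponent $3$ in Condition B cannot be lowered, even in Theorem \ref{t:first}. Example \ref{ex}(b) shows that some logarithmic moment is needed in Theorem \ref{t:crit}. We do not determine the least admissible $p_0$.
\end{remark}

\begin{remark}
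The use of a second, lower barrier governed by a differential equation comes from \cite{K,J}. The survival half of Theorem \ref{t:crit} for $k=1$ is the analogue of the Brownian result in \cite{R}. After a change of variables, \eqref{scale} is the classical scale of oscillation criteria for second order linear equations \cite{H}.
\end{remark}

\section{The many-to-one formula}

We use the standard formula in the following form; compare \cite[Lemma 3.1]{LH}.

\begin{lem}\label{mto}
For $n\ge1$ and measurable $H\ge0$,
\[
\EL\sum_{|u|=n}e^{-U(u)}H\big((X(u_i),\xi(u_i))_{1\le i\le n}\big)=\EL H\big((X_i,\xi_i)_{1\le i\le n}\big).
\]
The same holds for the descendants of a particle of any generation, with the environment shifted.
\end{lem}

\begin{proof}
For $n=1$ this is \eqref{spine}. For the induction step, condition on the first $n-1$ generations and apply \eqref{spine} to each particle of generation $n-1$.
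\end{proof}

In particular $\EL Y_n\le e^{f(n)}$. Also, $\PL(Y_n>0)>0$ if and only if $\PL(T_i\le f(i),\,1\le i\le n)>0$.

\section{A small deviation principle with a rate for the associated walk}
\subsection{The statement}

For a width $\ell>0$ and integers $n\ge0$, $m\ge1$, define
\begin{align*}
\oq_{n,m}(\ell)&=\sup_{x}\PL\big(|T_i|\le\tfrac\ell2\text{ for }n\le i\le n+m\ \big|\ T_n=x\big),\\
\uq_{n,m}(\ell)&=\inf_{|x|\le\ell/8}\PL\big(T_i\le\tfrac\ell2,\ T_{i-1}-\xi_i\ge-\tfrac\ell2\text{ for }n<i\le n+m;\ |T_{n+m}|\le\tfrac\ell{16}\ \big|\ T_n=x\big).
\end{align*}

\begin{thm}\label{t:sd}
Assume Conditions A and B. There are integers $n_0<n_1<\cdots$ with $m_k:=n_{k+1}-n_k\le n_k^{0.7}$, numbers $\varepsilon_k\to0$, and a nondecreasing function $\Delta$ with $t^{1/4}\le\Delta(t)=o(t^{1/3})$, with the following property. Fix $k_0$ and deterministic widths $\ell_j\in[\frac13a_*n_j^{1/3},3a_*n_j^{1/3}]$, $j\ge k_0$. Then with probability at least $1-\varepsilon_{k_0}$, for all $k\ge k_0$,
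\begin{align}
\sum_{j=k_0}^k\log\oq_{n_j,m_j}(\ell_j)&\le-\gamma_\sigma\sum_{j=k_0}^k\frac{m_j}{\ell_j^2}+\Delta(n_k),\label{up}\\
\sum_{j=k_0}^k\log\uq_{n_j,m_j}(\ell_j)&\ge-\gamma_\sigma\sum_{j=k_0}^k\frac{m_j}{\ell_j^2}-\Delta(n_k).\label{low}
\end{align}
Under Condition C$_{p_0}$, for a suitable $p_0(\sigma_A,\sigma_Q)$, we have $\Delta(t)=O(t^{1/3}\log^{-3}t)$. Under Condition C we have $\Delta(t)=O(t^{1/3-\delta})$ for some $\delta\in(0,\frac13)$. For \eqref{up} alone, Condition B is not needed, and $Z_1$ may be replaced by $|X_1|$ in Conditions C and C$_{p_0}$.
\end{thm}

The proof couples $T$ with $\Gamma$ on short time intervals. The probability of staying in a strip is far smaller than the probability that a coupling fails, so failures cannot simply be subtracted. We show instead that a failure gains less than it costs.

Throughout this section $M=\max(4a_*,3/a_*)$. When only \eqref{up} is wanted, we set $\xi_i=0$ and omit everything that concerns $\uq$.

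\subsection{Three lemmas}

The first lemma bounds the cost of moving between two points of a strip, which may lie on its boundary.

\begin{lem}\label{l:cross}
For $\eta\in(0,\frac12]$ let
\[
\beta(\eta)=\inf\bP^W\Big(\sup_{t\le1}|x+\Gamma_t|\le r+\eta,\ |x+\Gamma_1-y|\le\eta\Big),
\]
where the infimum is over $r\in[\frac1{8M},M]$ and $x,y\in[-r,r]$. There are $\theta,c_0>0$, depending only on $\sigma_A$ and $\sigma_Q$, such that $\bE\beta(\eta)^{-\theta}\le\eta^{-c_0}$.
\end{lem}

\begin{proof}
Put $\epsilon=1/(24M)$ and $\zeta=\inf_{|v|\le3M+1}\bP^W(\sup_{t\le1}|\Gamma_t-vt|\le\epsilon)$. Let $I(W)$ be the least Cameron--Martin norm of a function within uniform distance $\epsilon/2$ of $\sigma_AW$ on $[0,1]$. It is finite, and $\sigma_A$-Lipschitz in Cameron--Martin directions. By Gaussian concentration it has Gaussian tails; this device is used in \cite{LS}.

Shifting a symmetric set by a function of Cameron--Martin norm $\lambda$ multiplies its Wiener measure by at least $e^{-\lambda^2/2}$. Hence
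\[
\zeta\ge\exp\Big(-\frac{(I(W)+3M+1)^2}{2\sigma_Q^2}\Big)\,\bP\Big(\sup_{t\le1}\sigma_Q|B_t|\le\frac\epsilon2\Big),
\]
and $\bE\zeta^{-\theta}<\infty$ for some $\theta>0$.

Let $d$ be the least integer with $2^{-d/2}\le\eta$. Cut $[0,1]$ into $2d$ intervals at the points $2^{-j}$ and $1-2^{-j}$, $1\le j\le d$. Consider the curve
\[
z(t)=\big(1-\sqrt{t\wedge(1-t)}\big)\big((1-t)x+ty\big),
\]
which satisfies $|z(t')-z(t)|\le3M|t'-t|^{1/2}$. On each interval $[t,t']$, of length $\tau$, we ask $x+\Gamma$ to stay within $\epsilon\sqrt\tau$ of the linear path from $x+\Gamma_t$ to $z(t')$. Adjacent lengths differ by a factor at most $2$, so the preceding request gives $|x+\Gamma_t-z(t)|\le\epsilon\sqrt{2\tau}$. By scaling and the Markov property, the probability that all requests are met is at least a product of $2d$ independent copies of $\zeta$. These copies do not depend on $r,x,y$.

If the requests are met, then $|x+\Gamma|\le\max(|z(t)|,|z(t')|)+3\epsilon\sqrt\tau$ on $[t,t']$. On the two extreme intervals this is at most $r+\eta$. On the others it is at most $r(1-\sqrt\tau)+3\epsilon\sqrt\tau\le r$. The endpoint is within $\eta$ of $y$. Thus $\bE\beta(\eta)^{-\theta}\le(\bE\zeta^{-\theta})^{2d}\le\eta^{-c_0}$.
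\end{proof}

\begin{lem}\label{l:couple}
There is a function $\omega(h)\downarrow0$ such that, for each integer $h\ge1$, one can construct $(\cL_i,X_i,\xi_i)_{i\le h}$, $W$ and $B$ on one space as follows. The process $W$ is a Brownian motion. Given $(\cL,W)$, the process $B$ is a Brownian motion and $(X_i,\xi_i)_{i\le h}$ has its law under $\PL$. Finally,
\begin{equation}\label{fail}
\bP\Big(\sup_{t\le1}\big|h^{-1/2}T_{\lfloor ht\rfloor}-\Gamma_t\big|>\omega(h)\ \text{ or }\ \max_{i\le h}\xi_i>\omega(h)\sqrt h\Big)\le\omega(h).
\end{equation}
Under C$_p$ with $p\ge2$ we have $\omega(h)=O(\log^{-p/5}h)$, and under C we have $\omega(h)=O(h^{-c})$.
\end{lem}

\begin{proof}
By Skorokhod's construction, embed the centred i.i.d.\ variables $\mu_i$ in a Brownian motion, with i.i.d.\ time increments $\tau_i'$ of mean $\sigma_A^2$. Given this and $\cL$, embed the independent centred variables $X_i-\mu_i$ in a new Brownian motion, with time increments $\tau_i$. Then draw each $\xi_i$ from its quenched law given $X_i$. Under $\bP$ the $\tau_i$ are i.i.d.\ with mean $\sigma_Q^2$. Rescaling the two motions gives $\sigma_AW$ and $\sigma_QB$. If $\sigma_A=0$, take $W$ independent of everything.

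Let
\[
v=v(h)=h^{-1/4}+\bE[\tau_1;\tau_1>\sqrt h]+\bE[\tau_1';\tau_1'>\sqrt h]+\bE[\xi_1^2;\xi_1^2>\sqrt h].
\]
Truncation at $\sqrt h$ and Doob's inequality give $\bE\max_{i\le h}|\tau_1+\dots+\tau_i-i\sigma_Q^2|\le Chv$, and likewise for $\tau'$. So, outside probability $Cv^{1/2}$, both clocks stay within $hv^{1/2}$ of their means. By the Brownian modulus of continuity, the supremum in \eqref{fail} is then at most $v^{1/5}$, outside a further probability $Cv$. Markov's inequality gives $\bP(\max_{i\le h}\xi_i>v^{1/5}\sqrt h)\le v^{3/5}$. Thus $\omega=Cv^{1/5}$ works.

For the rates, let $\Phi(x)=x^{2+\epsilon}$ or $x^2\log^p(e+x)$. The Burkholder--Davis--Gundy inequality for moderate functions, followed by Doob's $L^2$ inequality applied with the convex function $\sqrt\Phi$, gives
\[
\bE\Phi(\sqrt{\tau_1})+\bE\Phi(\sqrt{\tau_1'})\le C\,\bE\Phi(|X_1-\mu_1|)+C\,\bE\Phi(|\mu_1|)\le C\,\bE\Phi(|X_1|).
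\]
Hence $v=O(h^{-c})$ or $v=O(\log^{-p}h)$, respectively.
\end{proof}

The third lemma is a rough bound, used when the environment is unfavourable.

\begin{lem}\label{l:rough}
There are $\epsilon_0,C>0$ such that, for large $h$ and $\ell/\sqrt h\in[1/M,M]$, some event $\mathcal G\in\sigma(\cL_1,\dots,\cL_h)$ satisfies
\[
\bE\big[(\log\uq_{0,h}(\ell))^2;\mathcal G\big]\le C,\qquad
\bP\Big(\mathcal G^c,\ \max_{i\le h}\nu_i\le\epsilon_0\sqrt h\Big)\le\frac1h.
\]
\end{lem}

\begin{proof}
Let $d_i=\EL|X_i-\mu_i|$, so that $\bE d_1>0$. For an integer $N\le h^{1/4}$, cut $\{1,\dots,h\}$ into $N$ intervals with lengths in $[h/(2N),2h/N]$. Call such an interval $I$ \emph{tame} if all initial partial sums of $(\mu_i)_{i\in I}$ are at most $\ell/80$ in modulus, and
\[
\sum_{i\in I}\nu_i^2\le(\ell/80)^2,\qquad \sum_{i\in I}d_i\ge\tfrac12|I|\,\bE d_1.
\]

Start the walk from $|x|\le\ell/8$ at the beginning of a tame interval. Put $\lambda=-x/\sum_Id_i$, so that $|\lambda|\le CN/\sqrt h\le1/2$. Let $\mathbf Q$ have density $\prod_{i\in I}(1+\lambda e_i)$ with respect to $\PL$, where
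\[
e_i=\operatorname{sgn}(X_i-\mu_i)-\EL\operatorname{sgn}(X_i-\mu_i).
\]
Under $\mathbf Q$ the steps are independent, $X_i$ has mean $\mu_i+\lambda d_i$, and $Z_i$ has second moment at most $2\nu_i^2$. By the inequalities of Kolmogorov and Markov, with $\mathbf Q$-probability at least $3/4$ the walk stays within $\ell/20$ of its mean and all $\xi_i\le\ell/20$. It then stays in $[-3\ell/16,3\ell/16]$ and ends in $[-\ell/16,\ell/16]$. By Cauchy--Schwarz, this event has $\PL$-probability at least $\frac9{16}(1+\lambda^2)^{-|I|}\ge e^{-CN}$. So $\uq_{0,h}(\ell)\ge e^{-CN^2}$ if all $N$ intervals are tame.

On $\mathcal E=\{\max_{i\le h}\nu_i\le\epsilon_0\sqrt h\}$ we may multiply $\mu_i$ and $\nu_i^2$ by $\one_{\{\nu_i\le\epsilon_0\sqrt h\}}$. By Condition B, each truncated $\mu_i$ has mean $O(1/h)$. We use Bennett's maximal inequality: for independent centred variables bounded by $b$, with total variance $V$, some partial sum exceeds $y$ in modulus with probability at most $2(eV/(by))^{y/b}$.

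For the $\mu_i$ take $b=2\epsilon_0\sqrt h$, $V\le Ch/N$ and $y=\ell/160$. For the $\nu_i^2$, whose sum over $I$ has mean $O(h/N)$, take $b=\epsilon_0^2h$, $V\le Cbh/N$ and $y=\frac12(\ell/80)^2$. Choose $\epsilon_0$ so that $y/b\ge7$ in both cases. The requirement on the nonnegative i.i.d.\ variables $d_i$ fails with probability at most $e^{-ch/N}\le e^{-cN^3}$. Therefore
\[
\bP(\mathcal E,\text{ one of the $N$ intervals is not tame})\le CN^{-6}.
\]
Let $N_*$ be the least $N\le h^{1/4}$ for which all intervals are tame, and let $\mathcal G=\mathcal E\cap\{N_*\text{ exists}\}$. Then $\bE[N_*^4;\mathcal G]\le C$ and $\bP(\mathcal E\setminus\mathcal G)\le Ch^{-3/2}$.
\end{proof}

\subsection{The proof of Theorem \ref{t:sd}}

We first treat one block. The subadditivity and the convexity in the width used below also appear in \cite{Lv}.

\begin{lem}\label{l:block}
There is $c_2=c_2(\sigma_A,\sigma_Q)$ with the following property. Let $h,R$ be large integers with $\omega(h)\le R^{-c_2}$. Let $m=Rh$ and $\ell/\sqrt h\in[1/M,M]$. Let $\mathcal G'$ be the intersection of the events of Lemma \ref{l:rough} for the $R$ successive intervals of length $h$, and set
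\[
\overline C=\min(-\log\oq_{0,m}(\ell),R^2),\qquad \underline C=-\one_{\mathcal G'}\log\uq_{0,m}(\ell).
\]
Then
\[
\bE\overline C\ge\frac{\gamma_\sigma m}{\ell^2}-C\log R,\qquad
\bE\underline C\le\frac{\gamma_\sigma m}{\ell^2}+C\log R,\qquad \bE\underline C^2\le CR^2 .
\]
\end{lem}

\begin{proof}
The last bound follows from Lemma \ref{l:rough}, because $\uq$ is supermultiplicative in time. Put $r=\ell/(2\sqrt h)$ and $\eta=1/R$. Let $\beta$ be the minimum of the $R$ copies of $\beta(\eta)$ attached to the intervals $[j-1,j]$, $1\le j\le R$. Then $\bE\beta^{-\theta}\le R^{1+c_0}$. So, with $c_1=(3+c_0)/\theta$,
\begin{equation}\label{beta}
\bP(\beta<R^{-c_1})\le R^{-2},\qquad \bE\log^2\beta\le C\log^2R.
\end{equation}

\emph{Step 1: changing the width.} For $\rho\ge r/2$ define
\[
A_\rho(x)=\Big\{\sup_{t\le R}|x+\Gamma_t|\le\rho,\ |x+\Gamma_R|\le\frac r{16}\Big\},\qquad P(\rho)=\inf_{|x|\le r/4}\bP^W(A_\rho(x)).
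\]
The function $\phi=-\log P$ is nonnegative and nonincreasing. It is convex by the log-concavity of Wiener measure. Using the crossing of Lemma \ref{l:cross} $R$ times, with half-width $r/4$ and target $0$, gives $\phi(r/2)\le R\log(1/\beta)$. Hence
\begin{equation}\label{width}
\phi(r-\eta)-\phi(r+3\eta)\le\frac{4\eta\,\phi(r/2)}{r/2-\eta}\le32M\log(1/\beta).
\end{equation}

\emph{Step 2: gluing.} For $J\subset\{1,\dots,R\}$ let
\[
S(J)=\prod_I\sup_x\bP^W\big(|x+\Gamma_t-\Gamma_{\min I}|\le r+\eta\text{ for all }t\in I\big),
\]
where $I$ runs over the components of $\bigcup_{j\notin J}[j-1,j]$. We claim that
\begin{equation}\label{glue}
S(J)\le\beta^{-|J|-2}P(r+3\eta)\le\beta^{-|J|-2-32M}P(r-\eta).
\end{equation}
The second inequality is \eqref{width}. By the Markov property $S$ increases with $J$. So it suffices to prove $\beta^{|J|}S(J)\le P(r+3\eta)$ when $1,R\in J$.

Choose a point $x_I\in[-r-\eta,r+\eta]$ for each component. On $[j-1,j]$ with $j\in J$, use a crossing with half-width $r+2\eta$. Its target is $x_I$ if a component $I$ starts at $j$, and $0$ otherwise. On each component $I$, require the event in the definition of $S(J)$ with $x=x_I$. The resulting path stays in $[-r-3\eta,r+3\eta]$ and ends within $\eta$ of $0$. Optimizing over the $x_I$ proves the claim.

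\emph{Step 3: the mean of $\phi(r)$.} The probability $\bP^W(\sup_{t\le kR}|\Gamma_t|\le r)$ is at least a product of $k$ i.i.d.\ copies of $P(r)$. It is at most a product of $k$ i.i.d.\ copies of $S(\emptyset)$. Let $k\to\infty$, and use \eqref{gamma}, the law of large numbers, \eqref{beta} and \eqref{glue}. This gives
\begin{equation}\label{mean}
0\le\bE\phi(r)-\frac{\gamma_\sigma m}{\ell^2}\le C\log R.
\end{equation}

\emph{Step 4: comparison with the walk.} Concatenate $R$ independent copies of the coupling in Lemma \ref{l:couple}. Let $\bP'$ be the law given $(\cL,W)$, under which the copies remain independent. A copy \emph{fails} if the event in \eqref{fail} occurs for it. Let $p$ be the largest of the $R$ failure probabilities under $\bP'$, and let
\[
\mathcal E=\{\beta\ge R^{-c_1},\ p\le\omega(h)^{1/2}\}.
\]
By Markov's inequality, $\bP(p>\omega(h)^{1/2})\le R\,\omega(h)^{1/2}$. Choose $c_2$ so large that $(R+1)\omega(h)\le\eta$, that $\bP(\mathcal E^c)\le2R^{-2}$, and that $Rp\beta^{-3-32M}\le1/4$ on $\mathcal E$. On $\mathcal E$, \eqref{glue} gives
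\begin{equation}\label{sumJ}
\sum_{J\ne\emptyset}p^{|J|}S(J)\le\beta^{-2-32M}\big((1+p/\beta)^R-1\big)P(r-\eta)\le\tfrac12P(r-\eta).
\end{equation}

Suppose that the walk, divided by $\sqrt h$, stays in $[-r,r]$, and that $J$ is the set of failed copies. On each component $I$, the path $\Gamma$ restarted from the rescaled position of the walk at time $h\min I$ stays in $[-r-\eta,r+\eta]$. That position is determined by earlier copies. Successive conditioning therefore bounds the $\bP'$-probability of this event by $p^{|J|}S(J)$. Summing over $J$, we obtain
\[
\oq_{0,m}(\ell)\le2\beta^{-2-32M}P(r-\eta)\quad\text{on }\mathcal E.
\]

Conversely, let $|x|\le r/4$. If $A_{r-\eta}(x)$ occurs and no copy fails, then the walk started at $x\sqrt h$ meets all requirements in $\uq_{0,m}(\ell)$. The $\bP'$-probability that $A_{r-\eta}(x)$ occurs with failure set $J$ is again at most $p^{|J|}S(J)$. By \eqref{sumJ},
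\[
\uq_{0,m}(\ell)\ge\tfrac12P(r-\eta)\quad\text{on }\mathcal E.
\]

On $\mathcal E$ we have $\phi(r)\le c_1R\log R\le R^2$. Together with \eqref{width}, the last two displays give $\overline C\ge\phi(r)-C\log R$ and $\underline C\le\phi(r)+C\log R$ on $\mathcal E$. By Cauchy--Schwarz and \eqref{beta}, $\bE[\phi(r)+\underline C;\mathcal E^c]\le C\log R$. Now apply \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sd}]
Take $n_0$ large and define recursively
\[
h_j=\lfloor n_j^{2/3}\rfloor,\qquad R_j=\big\lfloor\min\big(h_j^{1/20},\omega(h_j)^{-1/c_2}\big)\big\rfloor,\qquad m_j=R_jh_j .
\]
Then $R_j\to\infty$, $R_j\le n_j^{1/30}$, $m_j\le n_j^{0.7}$ and $n_j\ge cj^3$.

Apply Lemma \ref{l:block} to each block $[n_j,n_{j+1}]$. The variables $\overline C_j$ are independent, as are the $\underline C_j$, and all have variance at most $CR_j^4$. For either sequence the H\'ajek--R\'enyi inequality gives
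\[
\bP\Big(\exists k\ge k_0:\ \Big|\sum_{j=k_0}^k(C_j-\bE C_j)\Big|>n_k^{1/4}\Big)\le C\sum_{j\ge k_0}R_j^4n_j^{-1/2}\le C\sum_{j\ge k_0}(j+1)^{-1.1}.
\]
Condition B and the Borel--Cantelli lemma give $\nu_i=o(i^{1/3})$ a.s. Also $\sum_jR_j/h_j<\infty$. So by Lemma \ref{l:rough}, the events $\mathcal G'_j$, $j\ge k_0$, all occur with probability tending to one as $k_0\to\infty$, uniformly in the widths.

This proves \eqref{up} and \eqref{low} with
\[
\Delta(t)=t^{1/4}+C\sum_{n_j\le t}\log R_j=t^{1/4}+C\sum_{n_j\le t}\frac{\log R_j}{R_j}\,\frac{m_j}{h_j}.
\]
Since $\sum_{n_j\le t}m_j/h_j=O(t^{1/3})$, we have $\Delta(t)=o(t^{1/3})$. Under C$_{p_0}$ with $p_0=20c_2$ we have $R_j\ge c\log^4n_j$, and under C we have $R_j\ge cn_j^c$. These give the two stated rates.
\end{proof}

We shall need to replace the sums in Theorem \ref{t:sd} by integrals. Suppose that $w(t)\ge a_*t^{1/3}/3$, and that $|w(t)-\ell_j|\le\Lambda(n_{j+1})-\Lambda(n_j)$ on $[n_j,n_{j+1}]$ for a nondecreasing $\Lambda(t)=O(t^{1/3})$. Then
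\begin{equation}\label{riemann}
\sum_{j=k_0}^{k-1}\frac{m_j}{\ell_j^2}=\int_{n_{k_0}}^{n_k}\frac{dt}{w(t)^2}+O(n_k^{1/30}),\qquad \frac{m_k}{\ell_k^2}=O(n_k^{1/30}).
\end{equation}
Indeed, block $j$ contributes an error at most $Cn_j^{-0.3}(\Lambda(n_{j+1})-\Lambda(n_j))$, and we sum over dyadic ranges of $n_j$.

\section{Proofs of Propositions and Example}

\begin{proof}[Proof of Proposition \ref{p:cond}]
The first claim follows from Jensen's inequality. In our notation, Condition 2 of \cite{LH} says that $\bE|\mu_1|^{2\lambda_1}$ and $\bE[(\EL|X_1-\mu_1|^{\lambda_2})^{\lambda_1}]$ are finite for some $\lambda_1>3$ and $\lambda_2>2$. This gives all the required moments of $X_1$. The rest of Condition A is in \cite[Propositions 2.1 and 4.1]{LH}.

Let $N$ be the size of the first generation. Condition 3 of \cite{LH} gives finite sixth moments for $\kappa_1(\vartheta)$, $\kappa_1(\vartheta+\lambda_4)$ and $\log^+\EL N^{1+\lambda_4}$, for some $\lambda_4>0$. Put $p=1+\lambda_4/\vartheta$ and $\Sigma_s=\sum_{|u|=1}e^{-sU(u)}$. H\"older's inequality gives $\Sigma_1\le N^{1-1/p}\Sigma_p^{1/p}$. By Young's inequality, $\Sigma_1^{1+\epsilon}\le N^{1+\lambda_4}+\Sigma_p$ for small $\epsilon>0$. Hence
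\[
\EL e^{\epsilon\xi_1}\le1+\EL N^{1+\lambda_4}+e^{\kappa_1(\vartheta+\lambda_4)-p\kappa_1(\vartheta)}=:e^D,\qquad \bE D^6<\infty .
\]
Thus $\PL(\xi_1>x)\le e^{D-\epsilon x}$, and $\bE\xi_1^3\le C\,\bE(1+D)^3<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:start}]
The i.i.d.\ variables $\max(\iota_n,\mu_n-1)$ are integrable, and their mean is negative because $\sigma_Q>0$. So the sums $\iota_1+\dots+\iota_n$ tend to $-\infty$ a.s., and with positive probability they are all nonpositive.

(i) If these sums are all nonpositive, then $\cL\in\mathcal N$: take each step close to its essential infimum and recall that $f>0$. This proves the first two claims. If $\bP(\iota_1>c)>0$ for some $c>0$, choose $n$ with $f(n)<cn$. The event $\{\iota_1,\dots,\iota_n>c\}$ then has positive probability and is disjoint from $\mathcal N$.

(ii) A.s.\ on $\mathcal N$, for large $n$, both $\{T_n\le0\}$ and $\{T_i\le f(i),\,1\le i\le n\}$ have positive $\PL$-probability. They are decreasing events in the independent steps. By Harris's inequality their intersection has positive probability. Apply Lemma \ref{mto}.
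\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Under $\mathfrak m_j$ we have $\kappa_1(\vartheta)=\vartheta^2$, and $X_1$ is centred normal with variance $\vartheta^2$, for every $j$. This gives Condition A and $\iota_1=-\infty$. Also $\EL e^{\xi_1}\le1+\EL\Sigma_1^2\le C2^j$. So $(\xi_1-j)^+$ has an exponential tail, uniformly in $j$. The moment claims now follow from the tail of $H$.
\end{proof}

\section{Proofs of Theorems}
\subsection{A differential inequality}

Call a function $f$ \emph{feasible} if, on some half-line $[t_0,\infty)$, a locally absolutely continuous function $G$ satisfies
\begin{equation}\label{feas}
0\le G\le f,\qquad G'(t)\ge\frac{\gamma_\sigma}{\max\big(f(t)-G(t),\,a_*t^{1/3}/3\big)^2}\quad\text{a.e.}
\end{equation}
Feasibility is preserved when $f$ is increased. Say that $f$ \emph{has margin} $\Theta$ if, on some $[t_0,\infty)$, a nondecreasing function $g<f$ satisfies
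\begin{equation}\label{margin}
f(t)-g(t)\sim\tfrac23a_*t^{1/3},\qquad g(t)-\gamma_\sigma\int_{t_0}^t(f-g)^{-2}\ge\Theta(t)\quad\text{for large }t.
\end{equation}
Let $f_{k,b}$ be $\vartheta$ times the right side of \eqref{scale}. It is increasing for large $t$.

\begin{lem}\label{l:ode}
{\rm(i)} If $\limsup f(t)/t^{1/3}<a_*$, then $f$ is not feasible. For $a>a_*$, the function $at^{1/3}$ has margin $(a-a_*)t^{1/3}$.

{\rm(ii)} Let $f(t)\sim a_*t^{1/3}$ and $\delta\in(0,\frac13)$. If $f(t)+Ct^{1/3-\delta}$ is feasible, then $f$ has margin $ct^{1/3-\delta/2}$.

{\rm(iii)} The function $f_{k,1}$ has margin $ct^{1/3}\log^{-5/2}t$. If $b>1$, no function of the form $f_{k,b}(t)+O(t^{1/3}\log^{-3}t)$ is feasible.
\end{lem}

\begin{proof}
Write $s=\log t$, $f(t)=a_*t^{1/3}\alpha(s)$ and $G(t)=a_*t^{1/3}x(s)$. Then \eqref{feas} becomes
\[
0\le x\le\alpha,\qquad x'\ge F(\alpha,x):=\frac4{81\max(\alpha-x,1/3)^2}-\frac x3 .
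\]
Where $\alpha-x\ge1/3$ we have the identity
\begin{equation}\label{ident}
G'-\gamma_\sigma(f-G)^{-2}=a_*t^{-2/3}\big(x'-F(\alpha,x)\big).
\end{equation}
The function $F(1,\cdot)$ is positive on $[0,1]$, except for a double zero at $1/3$.

Suppose that $\alpha\to1$ and that $x$ is a solution. For each $\epsilon>0$ and large $s$, $x'$ is bounded below by a positive constant wherever $|x-1/3|\ge\epsilon$. Since $x$ is bounded, it follows that $x\to1/3$.

(i) If eventually $\alpha\le\alpha_0<1$, then $x'\ge\min_{[0,1]}F(\alpha_0,\cdot)>0$, which contradicts $x\le1$. For the second claim take $g(t)=(a-\frac23a_*)t^{1/3}$.

(ii) Let $x$ be a solution for $\alpha+Ca_*^{-1}e^{-\delta s}$, so that $x\to1/3$. Put $\tilde x=x-e^{-\delta s/2}$. Near $(1,1/3)$ the function $F$ is $C^1$, and $\partial_xF(1,1/3)=0$. Hence for large $s$,
\[
\tilde x'-F(\alpha,\tilde x)\ge\tfrac\delta2e^{-\delta s/2}-O(e^{-\delta s})-o(e^{-\delta s/2})\ge\tfrac\delta4e^{-\delta s/2}.
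\]
Take $g(t)=a_*t^{1/3}\tilde x(\log t)$ and integrate \eqref{ident}.

(iii) Write $\alpha=1-\rho$ and $x=(1+2z)/3$. As $\rho,z\to0$, Taylor's formula gives
\begin{equation}\label{ric}
3\big(x'-F(\alpha,x)\big)=2z'-z^2-\rho+O(|z|^3+|z\rho|+\rho^2).
\end{equation}
Let $P_j(s)=L_j(e^s)$, $S_k=\sum_{j\le k}P_j^{-1}$ and $\rho_k=\sum_{j\le k}P_j^{-2}$. Then $P_k'=S_kP_k$, and consequently
\[
-2S_k'=S_k^2+\rho_k.
\]
For $b=1$ we have $\rho=\rho_k$. Choose $z=-S_{k+1}$. The right side of \eqref{ric} is then $P_{k+1}^{-2}+O(s^{-3})$, which exceeds $s^{-5/2}$ for large $s$. Integrating \eqref{ident} gives the margin.

Now let $b>1$ and $\rho=\rho_k+(b-1)P_k^{-2}+O(s^{-3})$, and suppose that a solution exists. Then $z\to0$, and \eqref{ric} gives $z'\ge(z^2+\rho)/4>0$ eventually. So $z<0$ and $(-1/z)'\ge1/4$, whence $z=O(1/s)$. The error in \eqref{ric} is therefore $O(s^{-3})=o(P_k^{-2})$. With $\epsilon=(b-1)/2$ we get
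\[
2z'\ge z^2+\rho_k+\epsilon P_k^{-2}\quad\text{for large }s.
\]
The function $y=P_k(z+S_k)$ then satisfies $2y'\ge(y^2+\epsilon)/P_k$. This is impossible, because $\int_{\mathbb R}dy/(y^2+\epsilon)<\infty$ while $\int^\infty ds/P_k=\infty$.
\end{proof}

\subsection{Criteria for extinction and survival}

The next proposition allows extra killing, which is needed only for Example \ref{ex}(b). Elsewhere we take $\mathbf T'=\mathbf T$ and $J=0$.

\begin{prop}\label{p:ext}
Assume Condition A, and let $\Delta$ be as in \eqref{up}. For large $t$, let $f$ be nondecreasing with $f(t)\le2a_*t^{1/3}$, and let $J\ge0$ be $C^1$ with $0\le J'(t)\le t^{-2/3}$. Let $\mathbf T'$ be a subtree of $\mathbf T$ such that, for large $n$ and all measurable $H\ge0$,
\begin{equation}\label{sub}
\EL\sum_{u\in\mathbf T',\,|u|=n}e^{-U(u)}H(U(u_1),\dots,U(u_n))\le Ce^{-J(n)}\,\EL H(T_1,\dots,T_n).
\end{equation}
If $\hat f=f-J+3\Delta$ is not feasible, then a.s.\ $\mathbf T'$ contains no infinite line of survivors.
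\end{prop}

\begin{proof}
Fix a large $k_0$; the constants below do not depend on it. Let $G$ solve
\[
G'=\gamma_\sigma w^{-2},\qquad w(t)=\max\big(\hat f(t)-G(t),\,a_*t^{1/3}/3\big),\qquad G(n_{k_0})=0.
\]
The right side is Lipschitz in $G$ and is $O(t^{-2/3})$, so the solution is global. Put $g=G+J-3\Delta$. Since $\hat f$ is not feasible, $g(t)>f(t)$ for some $t\in[n_k,n_{k+1})$ with $k\ge k_0$. Hence
\begin{equation}\label{close}
f(n_k)\le g(n_k)+Cn_k^{1/30}.
\end{equation}

The widths $\ell_j=\max(f(n_{j+1})-g(n_j),a_*n_j^{1/3}/3)$ are admissible in Theorem \ref{t:sd}. Formula \eqref{riemann} applies with $\Lambda=f+G+J+3\Delta+a_*t^{1/3}$. Let $E_j$ be the event that $g(n_l)\le T_i\le f(n_{l+1})$ for all $k_0\le l<j$ and $n_l\le i\le n_{l+1}$. With probability at least $1-\varepsilon_{k_0}$,
\[
\PL(E_j)\le\exp\big(-G(n_j)+\Delta(n_j)+Cn_j^{1/30}\big)\quad\text{for all }j\ge k_0 .
\]

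Work in such an environment. For $n_j\le i\le n_{j+1}$, count the particles $u\in\mathbf T'$ of generation $i$ whose path satisfies $E_j$ and for which $U(u)\le g(n_j)+Cn_j^{1/30}$. By \eqref{sub}, their expected number is at most
\[
C\exp\big(-2\Delta(n_j)+Cn_j^{1/30}\big)\le C\exp(-n_j^{1/4}).
\]
Every infinite line of survivors in $\mathbf T'$ contains such a particle. Indeed, either there is a first block $j\in[k_0,k)$ in which it goes below $g(n_j)$, or it satisfies $E_k$ and \eqref{close} applies at time $n_k$. So the quenched probability that such a line exists is at most $C\sum_{j\ge k_0}(m_j+1)\exp(-n_j^{1/4})$. Let $k_0\to\infty$.
\end{proof}

\begin{prop}\label{p:surv}
Assume Conditions A and B. Suppose that, for large $t$, $f\ge\tilde f$, where $\tilde f$ is nondecreasing, $\tilde f(t)\sim at^{1/3}$ with $a\ge a_*$, and $\tilde f$ has margin $3\Delta$. Then the system survives.
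\end{prop}

\begin{proof}
Take $g$ from \eqref{margin} for $\tilde f$. Let $\ell_k$ and $z_k$ be the length and the midpoint of $[g(n_k),\tilde f(n_k)]$. Then $\ell_{k+1}\sim\ell_k$, $z_{k+1}-z_k=o(\ell_k)$, and $z_k>0$ for large $k$.

Since $\varepsilon_k\to0$, a.s.\ there are infinitely many $k_0$ for which \eqref{low} holds for all $k\ge k_0$. Fix a large such $k_0$. By Proposition \ref{p:start}(ii) and monotonicity in the starting point, it suffices to prove that one particle at $z=z_{k_0}$ in generation $n_{k_0}$ has surviving descendants in all generations with positive probability.

Start $T$ from $z$ at time $n_{k_0}$, and let
\[
A_k=\big\{T_i\le\tilde f(n_k),\ T_{i-1}-\xi_i\ge g(n_k)\text{ for }n_k<i\le n_{k+1};\ |T_{n_{k+1}}-z_k|\le\ell_k/16\big\}.
\]
On $A_{k-1}$ we have $|T_{n_k}-z_k|\le\ell_k/8$, and so $\PL(A_k\mid T_{n_k})\ge\uq_{n_k,m_k}(\ell_k)$. The same bound holds for $k=k_0$.

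Let $D_{n_{k_0}}=1$. For $n_k<i\le n_{k+1}$, let $D_i$ be the conditional expectation, given the steps up to time $i$, of
\[
\prod_{j=k_0}^k\frac{\one_{A_j}}{\PL(A_j\mid T_{n_j})},
\]
where the product is zero as soon as an indicator vanishes. Then $(D_i)$ is a martingale of mean one, and $D_i\le\Pi_k:=\prod_{j=k_0}^k\uq_{n_j,m_j}(\ell_j)^{-1}$. By \eqref{low}, \eqref{riemann} with $w=\tilde f-g$ and $\Lambda=\tilde f+g$, and \eqref{margin},
\begin{equation}\label{Pi}
\log\Pi_k\le g(n_k)-\Delta(n_k)\quad\text{for large }k.
\end{equation}

Write $D(u)$ for $D_{|u|}$ evaluated along the ancestral line of $u$. By Lemma \ref{mto} and the branching property,
\[
\mathcal W_i=\sum_{|u|=i}e^{z-U(u)}D(u)
\]
is a martingale of mean one, to which only survivors contribute. For $n_k<i\le n_{k+1}$, write $\mathcal W_i=\sum_{|v|=i-1}\Xi_v$, where $\Xi_v$ is the contribution of the children of $v$. These terms are independent given the first $i-1$ generations.

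All children of $v$ have the same mark $\xi$, and $\Xi_v=0$ unless $U(v)-\xi\ge g(n_k)$. In that case $\Xi_v\le\Pi_ke^{z-U(v)+\xi}$. So always $\Xi_v\le\Pi_ke^{z-g(n_k)}$, and
\[
\EL(\mathcal W_i-\mathcal W_{i-1})^2\le\EL\sum_{|v|=i-1}\Xi_v^2\le\Pi_ke^{z-g(n_k)}.
\]
By \eqref{Pi} this is summable in $i$. Hence $\mathcal W_i$ converges in $L^2$ to a limit of mean one. Where the limit is positive, every generation contains a survivor.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:first}]
For extinction, by monotonicity we may assume that $f(t)=at^{1/3}$ for large $t$, with $0<a<a_*$. Since $\Delta(t)=o(t^{1/3})$, Lemma \ref{l:ode}(i) and Proposition \ref{p:ext} apply. For survival, use Lemma \ref{l:ode}(i) and Proposition \ref{p:surv} with $\tilde f(t)=at^{1/3}$, for some $a>a_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Here $\Delta(t)=O(t^{1/3}\log^{-3}t)$. If $b\le1$, apply Lemma \ref{l:ode}(iii) and Proposition \ref{p:surv} with $\tilde f=f_{k,1}$. If $b>1$, apply Lemma \ref{l:ode}(iii) and Proposition \ref{p:ext}. The last assertion follows from the case $k=1$, $b=0$ and Theorem \ref{t:first}.
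\end{proof}

\begin{proof}[Proof of Theorem \ref{t:test}]
If $w$ satisfies \eqref{test}, then $G(t)=\gamma_\sigma\int_1^tw^{-2}$ shows that $f+C$ is feasible for some $C$. Hence $f+3\Delta$ is feasible too.

Let $a=\lim f(t)/t^{1/3}$. If $a<a_*$, no $w$ satisfies \eqref{test}, by Lemma \ref{l:ode}(i). If $a>a_*$, then $w(t)=\frac23a_*t^{1/3}$ does. In both cases Theorem \ref{t:first} gives the conclusion.

Let $a=a_*$, and recall that $\Delta(t)=O(t^{1/3-\delta})$. If $f+3\Delta$ is not feasible, then no $w$ satisfies \eqref{test}, and the system dies out by Proposition \ref{p:ext}. If $f+3\Delta$ is feasible, then $f$ has margin $3\Delta$ by Lemma \ref{l:ode}(ii), and the system survives by Proposition \ref{p:surv}. In this case \eqref{margin} shows that \eqref{test} holds with $w=f-g$ on $[t_0,\infty)$ and $w=1$ on $[1,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) The Borel--Cantelli lemma gives $\limsup H_n/n^{1/3}=\infty$ a.s. Moreover
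\[
\PL(\mathcal S)\le\PL(Y_n>0)\le2^{-H_n}\EL Y_{n-1}\le2^{-H_n}e^{\vartheta an^{1/3}},
\]
and the right side tends to zero along a subsequence.

(b) Put $A=2a_*/\log2$. Call a litter of size $2^{j+1}$ born in generation $n$ \emph{large} if $j>An^{1/3}$. The expected number of large litters born to survivors is at most $\sum_ne^{a_*n^{1/3}}2^{-An^{1/3}}<\infty$. So a.s.\ every infinite line of survivors lies in some $\mathbf T'_N$, the tree obtained by deleting all large litters born after generation $N$, with their descendants.

The law of $X_1$ under $\mathfrak m_j$ does not depend on $j$. Hence the many-to-one formula for $\mathbf T'_N$ has the extra factor
\[
\prod_{N<i\le n}\bP(H\le Ai^{1/3})\le C_N\exp\Big(-c\,\frac{n^{1/3}\log\log n}{\log^2n}\Big).
\]
Thus \eqref{sub} holds with $J(t)=2a_*t^{1/3}/\log^2t$, for which $f-J=f_{1,2}$. Since $X_1$ is normal, \eqref{up} holds with $\Delta(t)=O(t^{1/3-\delta})$. By Lemma \ref{l:ode}(iii) and Proposition \ref{p:ext}, a.s.\ no $\mathbf T'_N$ contains an infinite line of survivors.
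\end{proof}

\end{document}
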